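\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\K{\mathcal K}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Dom{\mathcal D}
\def\scrH{\mathscr H}
\def\trb{\mathscr T}
\def\trs{\mathscr S}
\def\gen{\mathfrak g}
\def\q{\mathfrak q}
\def\Sh{\mathfrak S}
\def\Ko{\mathfrak K}
\def\eps{\varepsilon}
\def\reg{\mathrm{reg}}
\def\open#1{\mathring{#1}}
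\def\jb#1{\langle #1\rangle}

\begin{document}

\title[The Friedrichs extension]{The Friedrichs extension for elliptic wedge operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a semibounded elliptic wedge operator of order $2m$ on a compact manifold whose boundary fibers over $\Y$, and suppose that the Friedrichs extension of its normal family is injective. With no hypothesis on the indicial roots we identify the form domain and the minimal domain of $A$, prove that the Friedrichs extension has compact resolvent, and construct an exact sequence
\[
0\to\Dom_{\min}\to\Dom_F\cap x^{-m}H^{2m}_b\to\trs_F\to0
\]
with an explicit space of traces $\trs_F$. The middle term is the whole Friedrichs domain $\Dom_F$ if the Friedrichs boundary condition varies smoothly over $\Y$, and also if $A$ is of Laplace type. A second order system shows that it can be smaller. The hypothesis on the normal family is shown to be necessary for our description of the form domain.
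\end{abstract}

\maketitle

\section{Introduction}

This paper describes the domain of the Friedrichs extension of a semibounded elliptic wedge operator of any order, and examines which conditions on the symbols such a description requires.

For conical singularities nothing beyond ellipticity and semiboundedness is needed. Gil and Mendoza \cite{GiMe} proved that $\Dom_F/\Dom_{\min}$ is a specific finite-dimensional space of singular functions, whatever the order and wherever the indicial roots lie. Krainer \cite{Kr} later treated abstract indicial operators. Along an edge $\Y$ the quotient is infinite-dimensional, and the roots move and branch. The closest earlier result is that of Krainer and Mendoza \cite{KM}, who obtained an exact sequence
\begin{equation}\label{KMsequence}
0\to x^1H^2_e\to\Dom_F\to H^{2-\gen}(\Y;\trb_F)\to0
\end{equation}
together with a core and the compactness of the resolvent. Here $\trb_F$ is half of the trace bundle, and $H^{2-\gen}$ is a Sobolev space of variable order. They assume that the operator, acting in $x^{-1}L^2_b$, has order two, that the Friedrichs extension of its normal family is injective, and that no indicial root lies on any of the lines $\Im\sigma=-1,0,1$.

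The last assumption excludes basic examples. The scalar Laplacian of a wedge metric has a root on the middle line when the fibers are circles, and on the outer lines when they have dimension three. Moreover, once the roots vary there is no reason for them to avoid these lines. When a root crosses an outer line, the rank of $\trb_F$ jumps. When a root reaches the middle line, Hardy's inequality fails, and $\trb_F$ need not be smooth.

We allow any order $2m$ and drop the assumption on the roots. The results are as follows.
\begin{enumerate}[\quad(1)]
\item The form domain and the minimal domain are obtained by imposing the corresponding conditions for cone operators on each fiber, together with conormal regularity. The resolvent is compact. The condition on the normal family is necessary and sufficient for this description of the form domain (Theorems~\ref{FormTheorem} and \ref{MinTheorem}).
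\item The elements of $\Dom_F$ with $2m$ conormal derivatives are resolved by an exact sequence that generalizes \eqref{KMsequence} (Theorem~\ref{StructureTheorem}).
\item Every element of $\Dom_F$ has this regularity if the part of $\trb_F$ near the real axis is smooth, in particular if there are no real roots. The same holds for operators of Laplace type, with no condition on the roots (Theorem~\ref{RegularityTheorem}).
\item The regularity in (3) can fail, already for a second order system (Theorem~\ref{ExampleTheorem}). Thus some hypothesis at the middle line is unavoidable in (3).
\end{enumerate}
We do not obtain a necessary and sufficient condition on the indicial family for the regularity in (3).

Earlier descriptions of the Friedrichs boundary condition or form domain, for particular second order operators, appear in \cite{BrSe,MV12,MVW}. Gil, Krainer, and Mendoza \cite{GKM} determined the minimal domain when the relevant line is free of roots. Boundary value problems are developed in \cite{KMfirst} for first order operators with variable roots, and in \cite{MV14} for higher order operators with constant roots. Edge asymptotics for variational problems in domains, including crossing exponents, are studied in \cite{CoDa,MaRo,Ro}.

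Several of our tools are borrowed. We use Kondrat'ev's contour shifts \cite{Ko}, Nirenberg's difference quotients \cite{Ni}, and Schulze's edge Sobolev spaces and frequency dependent cut-offs \cite{Sch}. The latter also underlie the extension operator of \cite{KM}. Trace bundles and their Sobolev spaces come from \cite{KMker,KMvar}. The factorization in Section~\ref{sec-Tangential} is modeled on that of nonnegative matrix polynomials \cite{GLR}.

\section{Overview}

The setting is that of \cite{KM,Maz}. The boundary $\N$ of the compact manifold $\M$ carries a fibration $\wp:\N\to\Y$ with fibers $\Z_y$, and $d=\dim\Y\ge1$. We fix a defining function $x$, a $b$-density, and a Hermitian bundle $E$, which is omitted from the notation for spaces of sections. Locally, $\Diff^*_e$ is generated by $xD_x$, $xD_y$, and $D_z$. The edge Sobolev spaces $H^k_e(\M)$ are defined by these derivatives, and the conormal spaces $H^k_b(\M)$ by $xD_x$, $D_y$, and $D_z$. Both are based on $L^2_b$, whose norm and inner product are written without subscript. We abbreviate $\bigcap_{\beta'<\beta}x^{\beta'}H$ by $x^{\beta-0}H$.

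A semibounded elliptic operator has even order, and conjugation by a power of $x$ changes the base space at will. We therefore consider
\[
A=x^{-2m}P:C_c^\infty(\open\M)\subset x^{-m}L^2_b\to x^{-m}L^2_b,\qquad P\in\Diff^{2m}_e(\M;E),\quad m\ge1.
\]
Its quadratic form is $Q(u)=\jb{Pu,u}$. If $A\ge1$, the form domain $\scrH$ is the completion of $C_c^\infty(\open\M)$ with respect to $Q$, and $\Dom_F=\scrH\cap\Dom_{\max}$.

Near $\N$ we have $P=p+R$, where the indicial operator $p$ acts on each fiber separately. At tangential frequency $\eta$ the remainder $R$ is small where $x|\eta|$ is small. The spaces of Section~\ref{sec-Local} express this gain.

Section~\ref{sec-Form} treats the form domain. With real roots the fiberwise form domains change with $y$, so freezing coefficients in $Q$ is not a small perturbation. We freeze them instead in a weaker norm, and detect the boundary condition by finitely many test functions. The density of $C_c^\infty$, which for variable exponent problems can fail \cite{Zh}, is proved with scalar multipliers that are only H\"older continuous in $y$.

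Section~\ref{sec-Tangential} proves tangential regularity, after a conjugation that makes the fiberwise form domains constant. Section~\ref{sec-Extension} determines the traces. It also attaches to each singular function the higher order terms that are needed to place it in $\Dom_{\max}$. The counterexample is in Section~\ref{sec-Example}.

\section{Standing assumptions}\label{sec-Assumptions}

We always assume:
\begin{enumerate}[\quad(i)]
\item $A$ is symmetric and $A\ge1$ on $C_c^\infty(\open\M)$;
\item $A$ is $w$-elliptic, that is, $P$ is elliptic as an edge operator.
\end{enumerate}
The condition on the normal family is:
\begin{enumerate}
\item[(N)] the Friedrichs extension of $A_\wedge(\pmb\eta)$ is injective for all $\pmb\eta\in T^*\Y\setminus0$.
\end{enumerate}

Fix a collar $[0,2)\times\N$ over which $E$ and $L^2_b$ have product form. A \emph{chart} is a coordinate ball $U\subset\Y$ with a trivialization of the fibration and of $E$, normalized so that $L^2_b$ becomes $L^2(U;L^2_b(\Z^\wedge))$. Here $\Z^\wedge=\Z\times(0,\infty)$. Fix a real $\omega\in C_c^\infty([0,1/2))$ equal to $1$ near $0$. A \emph{cut-off} is a product $\varphi=\phi(y)\omega'(x)$ with real $\phi\in C_c^\infty(U)$ and $\omega'$ of the same kind as $\omega$. In a chart
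\[
P=\sum_{j+|\alpha|\le2m}a_{j\alpha}(x,y)(xD_x)^j(xD_y)^\alpha,\qquad a_{j\alpha}(x,y)\in\Diff^{2m-j-|\alpha|}(\Z).
\]
Put $N(y,\eta)=\sum a_{j\alpha}(0,y)(xD_x)^j(x\eta)^\alpha=x^{2m}A_\wedge(\pmb\eta)$ and $p_y=N(y,0)$. The family $p=\{p_y\}$ is globally defined, and
\begin{equation}\label{Remainder}
R=P-p\in x\Diff_e^{2m}+\sum_i\Diff_e^{2m-1}xD_{y_i},\qquad[P,\varphi]\in x\Diff_e^{2m-1}.
\end{equation}
For $v\in C_c^\infty(\Z^\wedge)$ and $u_\varrho=\phi(y)e^{i\varrho y\eta}v(z,\varrho x)$ we have
\begin{equation}\label{Oscillatory}
\lim_{\varrho\to\infty}Q(u_\varrho)=\int|\phi(y)|^2\jb{N(y,\eta)v,v}\,dy .
\end{equation}
Hence $N(y,\eta)\ge0$ and $p_y\ge0$.

Write $p_y=p(y,xD_x)$, and let $\hat v(\sigma)=\int x^{-i\sigma}v\,dx/x$. The indicial family $p(y,\sigma)$ is nonnegative for real $\sigma$, and elliptic with parameter in each horizontal strip. The points where it is not invertible are the \emph{roots}, and they are symmetric about $\R$. The \emph{exponent} of a root $\sigma$ is $-\Im\sigma$. A weight $\beta$ is \emph{free} at $y$ if it is not the exponent of a root. This is an open condition in $y$, and it fails only for a discrete set of $\beta$.

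Let $H^k$ denote the Sobolev space $H^k_b(\Z^\wedge)$ of the cylinder. If $\beta$ is free, then $p_y:x^\beta H^k\to x^\beta H^{k-2m}$ has an inverse $G_\beta(y)$, smooth in $y$.

Put $\q_y(v)=\jb{p_yv,v}$. For $v\in H^m$ supported in $x\le1$, and $\eps>0$,
\begin{equation}\label{Hardy}
\|x^\eps v\|_{H^m}\le C_\eps\|p_yv\|_{H^{-m}}\le C_\eps'\,\q_y(v)^{1/2},
\end{equation}
uniformly in $y$. The first inequality follows by choosing, locally in $y$, a free weight in $(-\eps,0)$. The second is the Cauchy--Schwarz inequality for $\q_y$. So the completion $\scrH_y$ of $C_c^\infty(\Z_y\times(0,1))$ with respect to $\q_y$ is a subspace of $x^{-0}H^m$. It contains every element of $H^m$ supported in $x\le1$. We write $u\in L^2(\Y;\scrH_\bullet)$ if $u(y)\in\scrH_y$ for almost all $y$ and $\q(u)=\int\q_y(u(y))\,dy<\infty$.

Let $\trb_y$ be the space of solutions of $p_y\tau=0$ of the form
\[
\tau=\sum_{|\Im\sigma|<m}\sum_kc_{\sigma,k}(z)\,x^{i\sigma}\log^kx,
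\]
and let $\trb_{F,y}=\{\tau\in\trb_y:\omega\tau\in\scrH_y\}$. Both spaces are invariant under dilations, hence under $\gen=m+x\partial_x$. The second contains all terms of positive exponent and none of negative exponent. Its part at real roots is described in \cite{GiMe}.

The Green pairing $[\tau,\tau^*]_y=\jb{p_y\omega\tau,\tau^*}$ is independent of $\omega$, dilation invariant, and nondegenerate on $\trb_y$. If $m$ is free at every $y$, then $\trb$ is a smooth vector bundle and the pairing is smooth \cite[Theorems 3.2 and 5.3]{KMker}.

For $f\in x^mL^2_b(\Z_y^\wedge)$ supported in $x\le1$, let $\tau_f\in\trb_y$ be the element for which $p^{-1}\hat f-\widehat{\omega\tau_f}$ is holomorphic in $|\Im\sigma|<m$. If $-m<\beta<\beta'<m$ are free, then by the residue theorem $G_\beta f-G_{\beta'}f$ is the part of $\tau_f$ with exponents in $(\beta,\beta')$. Also $f-p_y\omega\tau_f=p_yw$ with $w\in x^\beta H^{2m}$ for all $|\beta|<m$, so
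\begin{equation}\label{Green}
[\tau_f,\tau^*]_y=\jb{f,\tau^*}\qquad(\tau^*\in\trb_y).
\end{equation}

The following condition will be used only in Section~\ref{sec-Tangential} and in its consequences.
\begin{enumerate}
\item[(S)] Near each $y_0$, for some free weight $\eps\in(0,1/2)$, the elements of $\trb_{F,y}$ with exponents less than $\eps$ have a basis depending smoothly on $y$.
\end{enumerate}
It is vacuous if there are no real roots. We say that $A$ is of \emph{Laplace type} if $m=1$ and $p(y,\sigma)=\sigma^2+L_y$. Such an operator satisfies (S) if $\dim\ker L_y$ is constant, but not in general: the exponent $|y|$ occurs for $L_y=y^2$.

Since the rank of $\trb_F$ may jump, we define the space of traces by duality. A \emph{test section} in a chart is a measurable section $\tau^*$ of $\trb$, compactly supported in $U$, with $x^m\tau^*$ square integrable over $x<1$. With $\Delta=\sum D_{y_i}^2$, put
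\[
\|\tau^*\|_-^2=\int_0^1\big\|x^m(1+x^2\Delta)^{-m}\tau^*\big\|^2_{L^2(\R^d\times\Z)}\frac{dx}x .
\]

\begin{definition}
$\trs_F$ is the space of measurable sections $\tau$ of $\trb_F$ with the following property. For every chart and every $\phi\in C_c^\infty(U)$ there is $C$ such that, for all test sections $\tau^*$, the function $[\phi\tau,\tau^*]_y$ is integrable and
\[
\Big|\int[\phi\tau,\tau^*]_y\,dy\Big|\le C\|\tau^*\|_- .
\]
It is normed by the best constants for a finite partition of unity.
\end{definition}

Finally we recall the space $H^{\mathfrak a}(\Y;G)$ of \cite{KMvar}, for a smooth bundle $G$ with an endomorphism $\mathfrak a$. A local frame is $\delta$-admissible if $\mathfrak a$ is block diagonal in it, and the eigenvalues of the blocks stay in disjoint compact sets of diameter less than $\delta$. A section $\tau$ lies in $H^{\mathfrak a}$ if $\Op(\jb\eta^{\mathfrak a(y)})(\phi\tau)$ is locally square integrable in such frames.

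\section{The main results}

\begin{theorem}\label{FormTheorem}
Condition \textup{(N)} holds if and only if $\scrH\subset x^{-m}H^m_b(\M)$. In that case
\[
\scrH=\{u\in x^{-m}H^m_b(\M):\omega u\in L^2(\Y;\scrH_\bullet)\},\qquad Q(u)\asymp\|u\|^2_{x^{-m}H^m_b}+\q(\omega u).
\]
Moreover $\Dom_F\subset x^{-0}H_e^{2m}(\M)$, and the Friedrichs extension has compact resolvent.
\end{theorem}

\begin{proof}
If $\scrH\subset x^{-m}H^m_b$, the inclusion is bounded by the closed graph theorem. Applying this to $u_\varrho$ in \eqref{Oscillatory} gives $A_\wedge(\pmb\eta)\ge c|\pmb\eta|^{2m}$, hence (N).

Assume (N). Proposition~\ref{Coercive} and \eqref{Inclusions} show that $\scrH$ embeds continuously in the stated space and in $x^{-\eps}H^m_e$ for every $\eps>0$. Proposition~\ref{Density} gives the reverse inclusion, and the open mapping theorem gives the equivalence of norms. For $\eps<m$ the embedding $x^{-\eps}H^m_e\subset x^{-m}L^2_b$ is compact. Elliptic regularity in the edge Sobolev spaces \cite{Maz} yields $\Dom_F\subset x^{-\eps}H_e^{2m}$.
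\end{proof}

Compactness can fail without (N). On the unit disk take $x=1-|\zeta|^2$, $B=x\,\partial_{\bar\zeta}\,x^{-1}$, and $A=B^\star B+1$ in $L^2$. Each $x\zeta^n$ lies in $H^1_0\subset\scrH$ and is annihilated by $B$. So $1$ is an eigenvalue of infinite multiplicity.

\begin{theorem}\label{MinTheorem}
Assume \textup{(N)}. Then
\begin{align*}
\Dom_{\min}&=\{u\in x^{-m}H^{2m}_b\cap x^{m-0}L^2_b:p\,\omega u\in x^mL^2_b\}\\
&=\Dom_{\max}\cap x^{-m}H^{2m}_b\cap x^{m-0}L^2_b .
\end{align*}
If $m$ is free at every $y$, this space is $x^mH_e^{2m}$.
\end{theorem}

\begin{proof}
The operator $\tilde A=x^{-m}A^2x^m$ in $x^{-2m}L^2_b$ has order $4m$ and satisfies (i) and (ii). Its form domain is $x^{-m}\Dom_{\min}$. Up to conjugation, its normal family is $A_\wedge(\pmb\eta)^2$. The kernel of the Friedrichs extension of the latter is the kernel of $A_\wedge(\pmb\eta)$ on its minimal domain. So $\tilde A$ satisfies (N), and Theorem~\ref{FormTheorem} applies to it.

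The fiber forms of $\tilde A$ are $\|x^{-m}p_yx^mw\|^2$. By Lemma~\ref{FiberLemma}(b), their domains consist of all $w\in x^{-0}H^{2m}$ supported in $x\le1$ for which this norm is finite. With \eqref{Hardy} for $\tilde A$ and elliptic regularity on the cylinder, this gives the first equality. The second follows from Corollary~\ref{LayerCorollary}.

If $m$ is free, then $\omega u(y)=G_m(y)p_y\omega u(y)$ for $u\in\Dom_{\min}$, so $\omega u\in L^2(\Y;x^mH^{2m})$. Together with $u\in x^{-m}H^{2m}_b$, this means $u\in x^mH_e^{2m}$.
\end{proof}

The last statement of the theorem is known \cite{GKM}. For the Friedrichs domain we introduce the spaces
\begin{align*}
\Dom_F^{\reg}&=\Dom_F\cap x^{-m}H^{2m}_b,\\
\Dom_F^0&=\{v\in x^{-m}H^{2m}_b:p\,\omega v\in x^mL^2_b,\ \omega v(y)\in\scrH_y\text{ for almost all }y\},
\end{align*}
with their natural Hilbert norms. The second depends only on the indicial family. For $v\in\Dom_F^0$ let $\gamma_0v(y)=\tau_{p\omega v(y)}$. This is the unique element of $\trb_y$ with $\omega(v(y)-\gamma_0v(y))\in x^{m-0}H^{2m}$, and it lies in $\trb_{F,y}$.

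\begin{theorem}\label{StructureTheorem}
Assume \textup{(N)}.
\begin{enumerate}[(a)]
\item The map $\gamma_0:\Dom^0_F\to\trs_F$ is bounded and surjective, with kernel $\Dom_{\min}$.
\item There is a topological isomorphism $\Sh=I+\Ko\gamma_0:\Dom_F^0\to\Dom_F^{\reg}$ that preserves leading terms: if $0\le\beta\le m$ and $v\in x^{\beta-0}L^2_b$, then $\Sh v-v\in x^{\beta+3/8}L^2_b$. With $\gamma=\gamma_0\Sh^{-1}$, the sequence
\[
0\to\Dom_{\min}\to\Dom_F^{\reg}\xrightarrow{\ \gamma\ }\trs_F\to0
\]
is exact.
\item If $m$ is free at every $y$, then $\trs_F$ consists of the sections in $H^{2m-\gen}(\Y;\trb)$ with values in $\trb_F$.
\end{enumerate}
\end{theorem}

Parts (a), (b), and (c) are proved in Propositions~\ref{TraceRange}, \ref{Shadows}, and \ref{VariableOrder}, respectively. The operator $\Ko$ is a finite sum of compositions of $R$, the inverses $G_\beta$, and cut-off operators.

\begin{theorem}\label{RegularityTheorem}
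Suppose that $A$ satisfies \textup{(S)} or is of Laplace type. Then $\Dom_F=\Dom_F^{\reg}$ if and only if \textup{(N)} holds.
\end{theorem}

\begin{proof}
If $\Dom_F\subset x^{-m}H^{2m}_b$, complex interpolation with $x^{-m}L^2_b$ gives $\scrH\subset x^{-m}H^m_b$, hence (N). Conversely, let $u\in\Dom_F$. Propositions~\ref{SmoothCase} and \ref{LaplaceCase} give $\Delta^m\varphi u\in x^{-m}L^2_b$ for cut-offs with small support. The derivatives in $z$ and $\log x$ are controlled by $u\in x^{-0}H_e^{2m}$, and the mixed ones follow by interpolation.
\end{proof}

\begin{corollary}
Assume \textup{(N)}, and that $A$ satisfies \textup{(S)} or is of Laplace type. Then
\[
0\to\Dom_{\min}\to\Dom_F\xrightarrow{\ \gamma\ }\trs_F\to0
\]
is exact. If \textup{(S)} holds and $m$ is free at every $y$, this sequence is
\[
0\to x^mH^{2m}_e\to\Dom_F\to H^{2m-\gen}(\Y;\trb_F)\to0,
\]
and $C_c^\infty(\open\M)+\Sh\big(\omega C^\infty(\Y;\trb_F)\big)$ is dense in $\Dom_F$. If $m=1$ and there are no real roots, then $\Dom_F=\Dom_F^0$, and one may take $\Sh=I$.
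\end{corollary}

\begin{proof}
Under the hypotheses of the second statement, $\trb_F$ is a smooth $\gen$-invariant subbundle of $\trb$, so $\trs_F=H^{2m-\gen}(\Y;\trb_F)$. Smooth sections $\tau$ are dense in this space, and $\gamma\Sh(\omega\tau)=\tau$. This gives the core. In the last case $\q_y(v)\asymp\|v\|_{H^1}^2$, so $\scrH=H^1_e\subset L^2_b$. Now apply Corollary~\ref{LayerCorollary} with $\beta=0$.
\end{proof}

The last case contains \eqref{KMsequence}, and extends it to roots that cross $\Im\sigma=\pm1$.

\begin{theorem}\label{ExampleTheorem}
There is a second order operator on the trivial bundle of rank three over the disk that satisfies \textup{(i)}, \textup{(ii)}, \textup{(N)}, and has no roots on $\Im\sigma=\pm1$, for which $\Dom_F\ne\Dom_F^{\reg}$.
\end{theorem}

\section{The local spaces}\label{sec-Local}

We work in a chart, and regard sections with compact support over $U$ as defined on $\R^d\times\Z^\wedge$. We extend $p$ to $\R^d$ as $p_{\theta(y)}$. Here $\theta:\R^d\to U$ is constant outside a compact set and is the identity on the supports in use. Weights that are free over $U$ remain free. Put
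\[
\jb D=(1+\Delta)^{1/2},\qquad s=x\jb D,\qquad\Theta=s/(1+s),\qquad J=\omega(s),
\]
and $L^2H^k=L^2(\R^d;H^k)$. For $k\ge0$ the norm of $H^k_e$ is equivalent to $\|u\|_{L^2H^k}+\|s^ku\|$. Negative orders are defined by duality. For real $r,\beta$ let
\[
\W^k_{r,\beta}=\{u:x^{-r}\Theta^{r-\beta}u\in H^k_e\},\qquad\V^k_{r,\beta}=H^{r-\beta}(\R^d;x^\beta H^k).
\]
The two norms agree where $s\le1$. We have $\W^k_{r,r}=x^rH^k_e$ and $\V^k_{r,r}=x^rL^2H^k$, and the dual of $\W^k_{r,\beta}$ is $\W^{-k}_{-r,-\beta}$. For $\beta\le r$ we have $\V^k_{r,\beta}\subset x^\beta L^2H^k$. If $\beta$ is free over $U$, then $G_\beta$ inverts $p:\V^k_{r,\beta}\to\V^{k-2m}_{r,\beta}$.

For sections supported in $x\le1$, the space $\W^k_{r,\beta}$ decreases as $r$ or $\beta$ increases, because $x/2\le\Theta\le1$ there. For such sections
\begin{equation}\label{Inclusions}
\W^k_{r,\beta}\subset x^\beta H^k_e\quad(\beta\le r),\qquad\W^{r+m}_{r,\beta}\subset x^{-m}H^{r+m}_b\quad(r\in\{0,m\},\ \beta\ge-m).
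\end{equation}

\begin{lemma}\label{Calculus}
\begin{enumerate}[(a)]
\item Edge operators of order $j$ map $\W^k_{r,\beta}$ to $\W^{k-j}_{r,\beta}$, with norm controlled by finitely many derivatives of the coefficients. This remains true after conjugation by $\jb{tD}^{-L}$, uniformly in $0<t\le1$. On sections supported in $x\le1$, operators of the form of $R$ in \eqref{Remainder} map $\W^k_{r,\beta}$ to $\W^{k-2m}_{r,\beta+1}$, and $x$ maps $\W^k_{r,\beta}$ to $\W^k_{r+1,\beta}$.
\item If $\beta'\le\beta$, then $J$ maps each of $\W^k_{r,\beta}$ and $\V^k_{r,\beta}$ into $\W^k_{r,\beta'}\cap\V^k_{r,\beta'}$. If $\beta'\ge\beta$, then $1-J$ maps $\W^k_{r,\beta}$ to $\W^k_{r,\beta'}$, and $\V^k_{r,\beta}$ to $\V^k_{r,\beta'}$.
\item $[p,J]$ maps $\W^k_{r,\beta}$ and $\V^k_{r,\beta}$ into $\V^{k-2m}_{r,\beta'}$ for every $\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the weights are Fourier multipliers in $y$ with bounded logarithmic derivatives in $\log x$. By Peetre's inequality, multiplication by $e^{iy\xi}$ has norm $O(\jb\xi^{L'})$ for some $L'$. Writing the coefficients as Fourier integrals in $y$ gives the first two claims of (a). The others follow from $s=\Theta(1+s)$ and $x\le2\Theta$. Part (b) is a comparison of multipliers.

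In (c), the terms in which $xD_x$ falls on $J$ are supported where $s\asymp1$, and there all weights are comparable. The other terms are superpositions, with rapidly decreasing coefficients, of
\[
[e^{iy\xi},J]=e^{iy\xi}\big(\omega(x\jb D)-\omega(x\jb{D+\xi})\big).
\]
This multiplier vanishes unless $C^{-1}\jb\xi^{-1}\le s\le C\jb\xi$. On that set all weights are comparable up to a power of $\jb\xi$.
\end{proof}

Define $\K^k_{r,\beta}$ on $\Z^\wedge$ in the same way as $\W^k_{r,\beta}$, with $x$ in place of $s$. With $\mathcal F$ the unitary Fourier transform in $y$,
\begin{equation}\label{Plancherel}
\|u\|^2_{\W^k_{r,\beta}}=\int\jb\eta^{2r}\big\|\mathcal Fu(\eta,z,x/\jb\eta)\big\|^2_{\K^k_{r,\beta}}\,d\eta .
\end{equation}
Under this transformation $N_0=N(y_0,D_y)$ becomes $N(y_0,\eta/\jb\eta)$.

If $\beta$ is free at $y_0$ and $k\ge1$, there is a compact $K\subset\Z^\wedge$ such that
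\begin{equation}\label{NormalEstimate}
\|v\|_{\K^k_{r,\beta}}\le C\big(\|N(y_0,\eta)v\|_{\K^{k-2m}_{r,\beta}}+\|v\|_{L^2(K)}\big),\qquad\tfrac12\le|\eta|\le1 .
\end{equation}
This is the standard estimate behind the Fredholm property of the normal family \cite{Maz,Sch}. Near $x=0$ the operator differs from the invertible $p_{y_0}$ by $O(x)$. For large $x$ it is elliptic with the large parameter $x\eta$. In between, interior estimates apply.

By \emph{rescaling} we mean substituting $(\delta x,y_0+\delta y)$ for $(x,y)$. This preserves all the spaces, and it multiplies $Q$ and $\q$ by a common constant. The coefficients become $a_{j\alpha}(\delta x,y_0+\delta y)$. By Lemma~\ref{Calculus}(a), for $u$ supported in $\{x\le1,\ |y|\le1\}$ we then have
\begin{equation}\label{Freezing}
\|\jb{tD}^{-L}(P-N_0)u\|_{\W^{k-2m}_{r,\beta}}\le C\delta\,\|\jb{tD}^{-L}u\|_{\W^k_{r,\beta}},\qquad0\le t\le1 .
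\end{equation}

The next proposition uses only the ellipticity of $P$. It therefore also applies to $P_0=p+x^{2m}\Delta^m$.

\begin{proposition}\label{Layer}
Let $r\in\{0,m\}$, $k=r+m$, and $\beta\le r$. Suppose that for all cut-offs $\varphi$
\[
\jb D^k\varphi u\in x^{-m}L^2_b,\qquad\varphi u\in x^\beta L^2_b,\qquad\varphi Pu\in x^rH_e^{k-2m}.
\]
Then $\varphi u\in\W^k_{r,\beta'}$ for all $\beta'<\beta$. If $\beta$ is free over $U$, then $\varphi u\in\W^k_{r,\beta}$.
\end{proposition}

\begin{proof}
The assertion is local in $y$, so after decreasing $\beta$ slightly we may assume that it is free at $y_0$. Elliptic regularity gives $\varphi u\in x^\beta H^k_e=\W^k_{\beta,\beta}$. Rescale by a small $\delta$. We show that $\varphi u\in\W^k_{r',\beta}$ for all cut-offs supported in $|y|<1$, letting $r'$ run from $\beta$ to $r$ in finitely many steps of length at most $1$.

Let $v=\varphi u$. By the previous step, \eqref{Remainder}, and Lemma~\ref{Calculus}(a), we have $Pv\in\W^{k-2m}_{r',\beta}$. Let $M_t=\jb{tD}^{-L}$ with $L\ge r-\beta$. Then $M_tv\in\W^k_{r',\beta}$ for $t>0$. Apply \eqref{NormalEstimate} in \eqref{Plancherel} for $|\eta|\ge1$, and estimate the part $|\eta|\le1$ directly. This gives
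\[
\|M_tv\|_{\W^k_{r',\beta}}\le C\big(\|M_tN_0v\|_{\W^{k-2m}_{r',\beta}}+\|x^{k-r'}\jb D^kv\|+\|v\|_{x^\beta H^k_e}\big).
\]
The last two terms are finite, because $k-r'\ge m$. For small $\delta$, \eqref{Freezing} lets us replace $N_0$ by $P$ and absorb the error. Now let $t\to0$.
\end{proof}

\begin{corollary}\label{LayerCorollary}
Let $u\in x^{-m}H^{2m}_b\cap x^\beta L^2_b$ with $\beta\le m$, and suppose that $Pu$ or $p\,\omega u$ lies in $x^mL^2_b$. Then $\varphi u\in\W^{2m}_{m,\beta'}$ for all $\beta'<\beta$. If $\beta>m-1$, or if $\beta=m-1$ is free at every $y$, then both $Pu$ and $p\,\omega u$ lie in $x^mL^2_b$.
\end{corollary}

\begin{proof}
Apply the proposition to $P$ or to $P_0$, and recall that $R$ maps $\W^{2m}_{m,m-1}$ to $x^mL^2_b$.
\end{proof}

\section{The form domain}\label{sec-Form}

Near $y_0$ choose a rectangle $\Omega=\{|\Re\sigma|<T,\ |\Im\sigma|<\eps_0\}$ that contains all real roots and has no root on its boundary. Let $\sigma_1(y),\dots,\sigma_n(y)$ be the roots in $\Omega$, repeated according to algebraic multiplicity. By the operator form of the argument principle \cite{GoSi}, $n$ is constant and the polynomial $\chi(y,\sigma)=\prod(\sigma-\sigma_j(y))$ has smooth coefficients. Also $\chi p^{-1}$ is holomorphic in $\Omega$, so it is bounded there uniformly in $y$ by the maximum principle.

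Put $\sigma_j^-=\Re\sigma_j-i|\Im\sigma_j|$ and
\[
h_\delta(y,\sigma)=\prod_{j=1}^n\frac{\sigma-\sigma_j^-(y)}{\sigma-\sigma_j^-(y)+i\delta},\qquad0<\delta\le1 .
\]
In the closed upper half-plane $h_\delta$ is holomorphic, $|h_\delta|\le1$, and $h_\delta\to1$ away from the real roots. So $h_\delta(y,xD_x)$ preserves support in $x\le1$. On $\R$ we have $|h_\delta|\le\delta^{-n}|\chi|$. The roots of a monic polynomial of degree $n$, taken as an unordered tuple, are H\"older continuous of order $1/n$ in the coefficients. Therefore, for $\eps>0$,
\begin{equation}\label{Holder}
\sup_{\Im\sigma=\eps}\|h_\delta(\cdot,\sigma)-1\|_{C^{1/n}}\le C_\eps\delta .
\end{equation}
If $n=0$, then $h_\delta=1$.

\begin{lemma}\label{FiberLemma}
Suppose there is no root at $y$ with $0<\Im\sigma\le\eps$. Let $v\in x^{-\eps}H^m$ be supported in $x\le1$, and let $f=p_yv$. The following are equivalent:
\begin{enumerate}[(a)]
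\item $v\in\scrH_y$;
\item $|\jb{f,w}|\le C\q_y(w)^{1/2}$ for all $w\in C_c^\infty(\Z^\wedge)$;
\item $f\in H^{-m}$, and $\frac1{2\pi}\int_\R\jb{p(y,\sigma)^{-1}\hat f,\hat f}\,d\sigma$ is finite.
\end{enumerate}
In this case the integral equals $\q_y(v)$. Moreover $\q_y(h_\delta v)\le\q_y(v)$, $h_\delta v\to v$ in $\scrH_y$, and $\|h_\delta v\|_{H^m}\le C_\delta\q_y(v)^{1/2}$ uniformly for $y$ near $y_0$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives (a)$\Rightarrow$(b). If (b) holds, then $f\in H^{-m}$, and the inequality extends to all $w\in H^m$. Take $\hat w=1_Ip^{-1}\hat f$, with $I\subset\R$ compact and free of roots. This gives (c).

Assume (c). Then $\hat f$ is of Hardy class in the upper half-plane, and $h_\delta p^{-1}$ is holomorphic on $0\le\Im\sigma\le\eps$. Shifting the contour shows that $h_\delta v\in H^m$, with Mellin transform $h_\delta p^{-1}\hat f$ on $\R$ and norm at most $C_\delta\|f\|_{H^{-m}}$. By dominated convergence
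\[
\q_y(h_\delta v-h_{\delta'}v)=\frac1{2\pi}\int_\R|h_\delta-h_{\delta'}|^2\jb{p^{-1}\hat f,\hat f}\,d\sigma\to0\qquad(\delta,\delta'\to0).
\]
Since $h_\delta v\to v$ in $x^{-\eps}H^m$, we obtain (a) and the remaining claims.
\end{proof}

\begin{proposition}\label{Coercive}
Assume \textup{(N)}. For every $\eps>0$ and every cut-off $\varphi$,
\[
\|x^\eps u\|^2_{H^m_e}+\|\varphi u\|^2_{\W^m_{0,-\eps}}+\q(\varphi u)\le CQ(u),\qquad u\in C_c^\infty(\open\M).
\]
\end{proposition}

\begin{proof}
Fix $y_0$. Decrease $\eps$ so that $\eps<1/2$ and there is no root at $y_0$ with $0<\Im\sigma\le\eps$. Put $\X=\W^m_{0,-\eps}$ and $\K^{\pm m}=\K^{\pm m}_{0,-\eps}$. By Lemma~\ref{Calculus}(a), $R$ maps $\X$ to its dual. Hence
\begin{equation}\label{qQ}
|Q(u)-\q(u)|\le C_0\|u\|_\X^2
\end{equation}
for $u$ supported near the fiber over $y_0$. The constant $C_0$ is uniform under rescaling.

\emph{Step 1.} Choose $w_1,w_2,\dots\in C_c^\infty(\Z^\wedge)$ that are orthonormal for $\q_{y_0}$. Do this so that every test function is an $H^m$-limit of linear combinations of them with supports in a fixed compact set. We claim that for each $\kappa>0$ there are $l$ and $C_\kappa$ with
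\begin{equation}\label{SymbolCoercive}
\|v\|_{\K^m}\le C_\kappa\|N(y_0,\eta)v\|_{\K^{-m}}+\kappa\Big(\sum_{j\le l}|\jb{v,p_{y_0}w_j}|^2\Big)^{1/2},\qquad\tfrac12\le|\eta|\le1 .
\end{equation}

Otherwise there are $\eta_l\to\eta$ and unit vectors $v_l\in\K^m$, converging weakly to some $v$, such that $N(y_0,\eta_l)v_l\to0$ and $\kappa^2\sum_{j\le l}|\jb{v_l,p_{y_0}w_j}|^2\le1$. By \eqref{NormalEstimate} and Rellich's theorem, $v\ne0$. Also $N(y_0,\eta)v=0$, and $|\jb{v,p_{y_0}w}|\le\kappa^{-1}\q_{y_0}(w)^{1/2}$ for all test functions $w$.

Since $(1-\omega)v\in H^m$, the section $\omega v$ satisfies a bound of the same kind. So $\omega v\in\scrH_{y_0}$ by Lemma~\ref{FiberLemma}. The form of $A_\wedge(\pmb\eta)$ is bounded by $\q_{y_0}+C\|\cdot\|^2_{\K^m}$. With \eqref{Hardy}, this shows that $\omega v$ lies in its Friedrichs form domain, and so does $(1-\omega)v$. Thus $v$ is in the kernel of the Friedrichs extension, contrary to (N).

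\emph{Step 2.} Rescale by $\delta$, and let $u$ be a test section supported in $|y|\le1$, $x\le x_0\le1$. Apply \eqref{SymbolCoercive} in \eqref{Plancherel} for $|\eta|\ge1$. We get
\begin{equation}\label{Integrated}
\|u\|_\X\le C_\kappa\|N_0u\|_{\W^{-m}_{0,-\eps}}+\kappa|\jb{u,p_{y_0}w}|+C\|x^\eps u\|_{L^2H^m},
\end{equation}
where $\mathcal Fw=\sum_{j\le l}g_j(\eta)w_j(z,\jb\eta x)$ for suitable $g_j$ with $\sum\|g_j\|_{L^2}^2=1$. In particular $\jb{p_{y_0}w,w}=1$ and $\|w\|_{\W^m_{0,\eps}}\le C_\kappa$.

We estimate the three terms in turn. The Cauchy--Schwarz inequality for $Q$ gives $\|Pu\|_{H_e^{-m}}\le CQ(u)^{1/2}$. So by \eqref{Freezing} the first term is at most $C_\kappa(Q(u)^{1/2}+\delta\|u\|_\X)$.

For the second, extend the rescaled $p$ to $\R^d$ by a convex combination with $p_{y_0}$. It stays nonnegative, and $p-p_{y_0}$ has compactly supported coefficients of size $O(\delta)$. Hence
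\[
|\jb{u,p_{y_0}w}|\le|\jb{u,pw}|+C_\kappa\delta\|u\|_\X\le(1+C_\kappa\delta)\,\q(u)^{1/2}+C_\kappa\delta\|u\|_\X .
\]

By \eqref{Hardy} and dilation invariance, the third term is at most $Cx_0^\eps\q(u)^{1/2}$.

Finally $\q(u)\le Q(u)+C_0\|u\|_\X^2$. Choose $\kappa$ small in terms of $C_0$, and then $\delta$ and $x_0$ small. We obtain $\|u\|_\X^2+\q(u)\le CQ(u)$ for test sections supported near the fiber over $y_0$.

\emph{Step 3.} Take $\sum\varphi_j^2=1$, where $\varphi_0$ is supported in $\open\M$ and the other $\varphi_j$ are cut-offs to which Step 2 applies. By \eqref{Remainder},
\[
\Big|Q(u)-\sum Q(\varphi_ju)\Big|\le C\|x^{1/2}u\|_{H^m_e}\|x^{1/2}u\|_{H^{m-1}_e}.
\]
The embedding $x^{-\eps}H^m_e\subset x^{-1/2}H_e^{m-1}$ is compact. So the right side is at most $t\|x^\eps u\|^2_{H^m_e}+C_t\|x^mu\|^2$ for any $t>0$. Step 2, \eqref{Inclusions}, G\aa rding's inequality in the interior, and (i) now give $\|x^\eps u\|^2_{H^m_e}\le CQ(u)$.

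For an arbitrary cut-off, normalized so that $|\varphi|\le1/2$, apply the same identity to $\varphi$ and $\sqrt{1-\varphi^2}$. It gives $Q(\varphi u)\le CQ(u)$. Step 2 and a partition of unity finish the proof.
\end{proof}

\begin{proposition}\label{Density}
If $u\in x^{-m}H^m_b$ and $\omega u\in L^2(\Y;\scrH_\bullet)$, then $u\in\scrH$.
\end{proposition}

\begin{proof}
Since $H^m_e\subset\scrH$, it suffices to treat $v=\varphi u$ with $\varphi$ supported near a point $y_0$. By \eqref{Hardy} we have $v\in x^{-0}L^2_b$ and $P_0v\in H_e^{-m}$. Proposition~\ref{Layer} gives $v\in\X=\W^m_{0,-\eps}$, where we take $0<\eps<1/(n+2)$.

Let $\psi(y)=1$ on $\supp\varphi$, and put $v_1=\psi Jv$. Then $v_1\in\V^m_{0,-\eps}\cap\X$ and $v-v_1=\psi(1-J)v\in H^m_e$. In particular $v_1\in L^2(\Y;\scrH_\bullet)$.

By Lemma~\ref{FiberLemma}, $h_\delta v_1\in L^2H^m$ and $\q(h_\delta v_1-v_1)\to0$. Functions of class $C^{1/n}$ are multipliers of $H^\eps(\R^d)$. So \eqref{Holder} shows that also $h_\delta v_1\to v_1$ in $\V^m_{0,-\eps}$.

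Let $\psi'(y)=1$ on $\supp\psi$. For $w$ supported over $\supp\psi$, Lemma~\ref{Calculus}(b) gives
\[
\|\psi'Jw\|_\X+\|w-\psi'Jw\|_{L^2H^m}\le C\|w\|_{\V^m_{0,-\eps}} .
\]
Hence the sections $\psi'Jh_\delta v_1$, which lie in $H^m_e$, converge to $\psi'Jv_1$ both in $\X$ and with respect to $\q$. By \eqref{qQ} they form a Cauchy family in $\scrH$. So $\psi'Jv_1\in\scrH$. Finally $v_1-\psi'Jv_1\in H^m_e$.
\end{proof}

\section{Tangential regularity}\label{sec-Tangential}

In this section we assume (N). We write $\X=\W^m_{0,-\eps}$ with $0<\eps<1/2$, and $\X'$ for its dual.

\begin{lemma}\label{Factorization}
Assume \textup{(S)}. Near each $y_0$ there is a smooth family $b_y=b(y,xD_x)$ with the following properties.
\begin{enumerate}[(a)]
\item $b_y^{\pm1}$ preserve support in $x\le x_1$, for any $x_1$. The operators $b_y^{\pm1}-I$ are smooth in $y$ as maps $x^\beta H^{k-1}\to x^\beta H^k$, for all $k$ and all $\beta<0$.
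\item $b_y$ maps $\{v\in H^m:\supp v\subset\{x\le1\}\}$ onto $\scrH_y$, and
\[
\q_y(b_yv)=\jb{\tilde p_yv,v}\asymp\|v\|^2_{H^m},
\]
where $\tilde p_y:H^m\to H^{-m}$ is smooth in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the basis in (S) is empty, take $b=I$. Otherwise write its span as $\tau_c=C(y)x^{iX(y)}c$, $c\in\C^l$. Here $X(y)$ is the matrix of $xD_x$, with spectrum in $\Im\sigma\le0$, and $C(y):\C^l\to C^\infty(\Z)$ is evaluation at $x=1$. Both are smooth in $y$. The difference $\widehat{\omega\tau_c}-iC(\sigma-X)^{-1}c$ is entire, and so is $p(\sigma)C(\sigma-X)^{-1}$.

No $c\ne0$ satisfies $C^*CX^jc=0$ for all $j$. By the pole assignment theorem \cite{Wo}, there is then a matrix $K$ such that $X-KC^*C$ has its spectrum in $\Im\sigma<0$ at $y_0$. Put $B=KC(y_0)^*$ and
\[
b=I+C(\sigma-X)^{-1}B,\qquad\text{so that}\qquad b^{-1}=I-C(\sigma-X+BC)^{-1}B .
\]
For $y$ near $y_0$, the poles of $b$ lie in $\Im\sigma\le0$, and those of $b^{-1}$ lie in $\Im\sigma<0$. This gives (a).

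Let $\tilde p(\sigma)=b(\bar\sigma)^*p(\sigma)b(\sigma)$. Since $pb$ is entire, $\tilde p$ has no poles in $\Im\sigma<0$. By symmetry it has none in $\Im\sigma>0$. Since $\omega\tau_c\in\scrH_y$, Lemma~\ref{FiberLemma}(c) shows that $\jb{\tilde p\xi,\xi}$ is locally integrable on $\R$ for smooth $\xi$. So there are no real poles either. Hence $\tilde p-p$ is a polynomial of degree less than $2m$ whose coefficients are smoothing operators. They are smooth in $y$, because the values at large $\sigma$ are.

We claim that the nonnegative operator $\tilde p(\sigma_0)$ is injective for every real $\sigma_0$. Suppose $\tilde p(\sigma_0)\xi=0$, and put $g=b(\sigma)\xi/(\sigma-\sigma_0)$. The nonnegative function $\jb{\tilde p\xi,\xi}$ vanishes to second order at $\sigma_0$, so $\jb{pg,g}$ is bounded for real $\sigma$ near $\sigma_0$. By the Cauchy--Schwarz inequality, $pg$ is holomorphic at $\sigma_0$.

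The singular part of $g$ at $\sigma_0$ is therefore that of $\widehat{\omega\tau}$ for some $\tau\in\trb_y$ of exponent $0$. By Lemma~\ref{FiberLemma}(c), $\tau\in\trb_{F,y}$. So $g-C(\sigma-X)^{-1}c$ is holomorphic at $\sigma_0$ for some $c$. But
\[
b^{-1}C(\sigma-X)^{-1}=C(\sigma-X+BC)^{-1}
\]
is holomorphic on $\R$. Thus $b^{-1}g=\xi/(\sigma-\sigma_0)$ has no pole, and $\xi=0$.

Ellipticity with parameter now gives $\jb{\tilde p_yv,v}\asymp\|v\|^2_{H^m}$. By Lemma~\ref{FiberLemma}(c), $b_yv\in\scrH_y$ and $\q_y(b_yv)=\jb{\tilde p_yv,v}$. The range of $b_y$ is thus closed in $\scrH_y$. It contains the test functions, because $b_y^{-1}$ is bounded on $H^m$.
\end{proof}

\begin{proposition}\label{SmoothCase}
Assume \textup{(S)}, and let $u\in\Dom_F$. Then $\partial_y^\alpha\varphi u\in\X$ for $|\alpha|\le m$. In particular $\jb D^{2m}\varphi u\in x^{-m}L^2_b$. If there are no real roots, then $\partial_y^\alpha\varphi u\in H^m_e$ for $|\alpha|\le m$.
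\end{proposition}

\begin{proof}
We work over a small neighborhood of $y_0$, with sections supported in $x\le x_1<1/2$. Comparing weights gives
\[
\V^m_{0,-\eps}\cap\V^0_{0,-m}\subset\X\subset\V^{m-1}_{0,-\eps}\cap\V^0_{0,-m}.
\]
So by Lemma~\ref{Factorization}(a), $b$ and its $y$-derivatives are bounded on $\X$, and $b^{\pm1}$ are bounded on $\V^0_{0,-m}$. Also $H^m_e=L^2H^m\cap\V^0_{0,-m}$. Theorem~\ref{FormTheorem} and Lemma~\ref{Factorization}(b) therefore show that $b$ is an isomorphism from $H^m_e$ to $\scrH$ on such sections. The form
\[
\tilde Q(v,w)=Q(bv,bw)=\jb{\tilde pv,w}+\jb{Rbv,bw}
\]
is thus coercive on $H^m_e$. Its conjugates by small translations in $y$ form a smooth family of bounded forms.

The section $v=b^{-1}\varphi u$ satisfies $\tilde Q(v,w)=\jb{F,bw}$, where $F=\varphi Pu+[P,\varphi]u$. Suppose the assertion is known for $|\alpha|\le j<m$ and all cut-offs. For $j=0$ it is Proposition~\ref{Coercive}. We claim that $\partial_y^\alpha F\in\X'$ for $|\alpha|\le j+1$.

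For the first term of $F$ this holds because $Pu\in x^mL^2_b$ and $\X\subset H^m(\R^d;x^{-m}L^2_b)$. For the second it holds because $[P,\varphi]$ and $\partial_y\circ[P,\varphi]$ have the form of $R$, and so map $\X$ to $\X'$.

Difference quotients in $y$ now give $\partial_y^\alpha v\in H^m_e$ for $|\alpha|\le j+1$. Hence $\partial_y^\alpha(bv)\in\X$. If there are no real roots, then $b=I$ near each $y_0$.
\end{proof}

For operators of Laplace type we need a little more than the known Lipschitz continuity of square roots \cite{PhSa}. The extra regularity comes from counting intervals of monotonicity of a polynomial approximation, a device familiar from \cite{YoCo}.

\begin{lemma}\label{SquareRoot}
Let $M\ge0$ be a smooth compactly supported matrix function on $\R^d$, and put $F_\delta=\sqrt{M+\delta}$. Uniformly in $0<\delta\le1$, the function $\nabla F_\delta$ is bounded, and multiplication by it maps $H^1(\R^d)$ to $H^\eps(\R^d)$ for $\eps<1/(3d+6)$. The same holds for functions with values in a Hilbert space.
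\end{lemma}

\begin{proof}
Let a dot denote $\partial_{y_i}$. Nonnegativity gives $|\jb{\dot M\xi,\xi}|\le C|\xi|\jb{M\xi,\xi}^{1/2}$. In an eigenbasis of $F_\delta$, with eigenvalues $\nu_j$, polarization gives $|\dot M_{jk}|\le C(\nu_j+\nu_k)$. The identity $F_\delta\dot F_\delta+\dot F_\delta F_\delta=\dot M$ then shows that $|\nabla F_\delta|\le C$. Differentiating it again gives $|\nabla^2F_\delta|\le C\delta^{-1/2}$.

Next we show that $\|\partial_{y_i}(M+t)^{-1}\|_{L^1}\le Ct^{-5/4}$ for $t>0$. This is clear for $t\ge1$. For $t\le1$, cut each line in the direction $y_i$ into intervals of length $ct^{1/4}$. On each interval replace $M$ by its Taylor polynomial $M_1$ of degree $12$. For small $c$ we have $M_1+t\ge t/2$, and the derivatives of $(M+t)^{-1}$ and $(M_1+t)^{-1}$ differ by $O(1)$. The entries of $(M_1+t)^{-1}$ are rational functions of bounded degree and of size $O(1/t)$. So their variation on the interval is $O(1/t)$, and the bound follows.

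Since $\partial_tF_t=\frac1{2\pi}\int_0^\infty(M+t+\lambda)^{-1}\lambda^{-1/2}d\lambda$, we get $\|\dot F_t-\dot F_\delta\|_{L^1}\le Ct^{1/4}$ for $t\ge\delta$. Taking $t=\max(\delta,|h|^{4/3})$ yields
\[
\|\dot F_\delta(\cdot+h)-\dot F_\delta\|_{L^1}\le C|h|^{1/3}.
\]
By boundedness, the $L^{d+2}$ norm of this difference is $O(|h|^{1/(3d+6)})$. The lemma follows from H\"older's inequality and the embedding $H^1\subset L^{2(d+2)/d}$.
\end{proof}

\begin{proposition}\label{LaplaceCase}
Let $A$ be of Laplace type, and let $u\in\Dom_F$. Then $\nabla_y^2\varphi u\in x^{-1}L^2_b$ for all cut-offs with sufficiently small support.
\end{proposition}

\begin{proof}
Let $f=Au$, and write $|f|$ for its norm in $x^{-1}L^2_b$. For $0<\delta\le1$ the operator $A+\delta x^{-2}$ satisfies (i), (ii), and (N), and has no real roots. Its form is $Q^\delta=Q+\delta\|\cdot\|^2$. Let $u^\delta$ be the solution of $(A+\delta x^{-2})u^\delta=f$ in its Friedrichs domain. Then $Q^\delta(u^\delta)\le|f|^2$, and $u^\delta\to u$ weakly in $\scrH$. So it suffices to find a bound that is uniform in $\delta$.

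Fix $\eps<1/(3d+6)$. Let $\varphi$ be supported near $y_0$ and in $x\le x_0$. Put $v=\varphi u^\delta$, $F=(P+\delta)v$, and
\[
\Xi=\|x^{\eps/2}\nabla_yv\|_{L^2H^1}+\|x\nabla_y^2v\| .
\]
By Proposition~\ref{SmoothCase}, $\nabla_yv\in H^1_e$, so $\Xi$ is finite. All constants below are independent of $\delta$, and only those written $C_\varphi$ depend on $\varphi$ and $x_0$. By Proposition~\ref{Coercive},
\[
\|v\|_{\W^1_{0,-\eps/2}}+\|\nabla_yF\|_{\X'}+\|x^{-\eps}F\|_{L^2H^{-1}}\le C_\varphi|f| .
\]
We abbreviate $\mathcal E=C_\varphi|f|+Cx_0^{\eps/2}\Xi$, with constants that may change from line to line.

Let $\nu=\sqrt{L_y+\delta}:H^1(\Z)\to L^2(\Z)$. Near $y_0$, split off the low eigenvalues of $L_y$ by a smooth spectral projection of finite rank. On the complement $\nu$ is smooth in $y$, uniformly in $\delta$. On the range, Lemma~\ref{SquareRoot} applies in a smooth orthonormal frame. So its conclusions hold for $\dot\nu=\partial_{y_i}\nu$.

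With $T=x\partial_x-\nu$ we have
\[
p+\delta=T^*T,\qquad\partial_{y_i}p=-T^*\dot\nu-\dot\nu T .
\]
Since $\nu\ge0$, the operator $T^*:x^\eps L^2_b\to x^\eps H^{-1}$ is uniformly invertible. Its inverse agrees with the one for weight $0$. By \eqref{Remainder} we get
\[
\|x^{-\eps}Tv\|\le C\|x^{-\eps}(F-Rv)\|_{L^2H^{-1}}\le\mathcal E .
\]

Likewise $T:x^{-\eps}H^1\to x^{-\eps}L^2_b$ has an inverse that is bounded and Lipschitz in $y$, uniformly in $\delta$. The same holds with $\eps/2$. Put $\Gamma=T^{-1}\dot\nu v$. Lemma~\ref{SquareRoot} gives
\[
\|\Gamma\|_{\V^1_{0,-\eps}}\le C\|x^\eps v\|_{H^1(\R^d;H^1)}\le\mathcal E,\qquad\|x^{\eps/2}\Gamma\|_{L^2H^1}\le C_\varphi|f| .
\]

Fix $\psi(y)$ equal to $1$ near $y_0$, and put $w=\partial_{y_i}v-\psi J\Gamma$. For fixed $\delta$ we have $\Gamma\in L^2H^1$, so $w\in H^1_e$. Since $T^*\dot\nu v=(p+\delta)\Gamma$,
\[
(P+\delta)w=\partial_{y_i}F-(\partial_{y_i}R)v+\dot\nu Tv+T^*T\psi(1-J)\Gamma-R\psi J\Gamma .
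\]
Pair this with $w$. By Proposition~\ref{Coercive}, $\|w\|_{\W^1_{0,-\eps/2}}+\|Tw\|\le CQ^\delta(w)^{1/2}$. By Lemma~\ref{Calculus} and the bounds above, each of the five terms contributes at most $\mathcal E\,Q^\delta(w)^{1/2}$. Hence $Q^\delta(w)^{1/2}\le\mathcal E$.

Now write $\partial_{y_i}v=w+\psi J\Gamma$ and use the two bounds on $\Gamma$. We find $\Xi\le C_\varphi|f|+Cx_0^{\eps/2}\Xi$. For small $x_0$ this is the required estimate.
\end{proof}

\section{The extension operator}\label{sec-Extension}

In this section we assume (N), but not (S). For $v\in\Dom^0_F$ we have $\q(\omega v)=\jb{p\,\omega v,\omega v}<\infty$. So $\Dom_F^0\subset\scrH\subset x^{-0}L^2_b$ by Theorem~\ref{FormTheorem}.

Let $0\le\beta\le m$ and $v\in\Dom_F^0$. Then
\begin{equation}\label{Filtration}
v\in x^{\beta-0}L^2_b\iff\text{all exponents of }\gamma_0v(y)\text{ are}\ge\beta,\text{ for almost all }y .
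\end{equation}
Indeed, the right side says that $\omega v=G_{\beta'}p\,\omega v$ wherever $\beta'\in(-m,\beta)$ is free.

Below, $\psi\in C_c^\infty(U)$ is always equal to $1$ on the $y$-support of the section to which $\psi J$ is applied.

\begin{lemma}\label{Lifting}
\begin{enumerate}[(a)]
\item Let $w\in\V^{2m}_{m,\beta}+\V^{2m}_{m,\beta'}$ have compact support over $U$, where $-m<\beta\le\beta'\le m$. Suppose that $pw\in x^mL^2_b$ and that $\omega w(y)\in\scrH_y$ almost everywhere. Then $\psi Jw\in\Dom_F^0\cap\W^{2m}_{m,\beta}$ and $w-\psi Jw\in x^mL^2H^{2m}$.
\item Let $v\in\Dom_F^0$, $\varphi=\phi\omega$, and $g=p\psi J\varphi v$. Then $g\in\V^0_{m,\beta}$ for all $\beta\le m$, and $\tau_{g(y)}=\phi(y)\gamma_0v(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p\psi J=\psi Jp+\psi[p,J]$. Part (a) follows from this identity, Lemma~\ref{Calculus}, and \eqref{Inclusions}. In (b), Corollary~\ref{LayerCorollary} gives $\varphi v\in\W^{2m}_{m,-1/2}$. The same identity then gives the claim about $g$. Finally $\varphi v-\psi J\varphi v\in x^mH_e^{2m}$, which has trace zero.
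\end{proof}

\begin{proposition}\label{TraceRange}
The map $\gamma_0:\Dom_F^0\to\trs_F$ is bounded and surjective, with kernel $\Dom_{\min}$.
\end{proposition}

\begin{proof}
The kernel is given by \eqref{Filtration} and Theorem~\ref{MinTheorem}. With $g$ as in Lemma~\ref{Lifting}(b), formula \eqref{Green} gives
\[
\Big|\int[\phi\gamma_0v,\tau^*]_y\,dy\Big|=|\jb{g,\tau^*}|\le\|x^{-m}(1+x^2\Delta)^mg\|\,\|\tau^*\|_- .
\]
The first factor is controlled by the norms of $g$ in $\V^0_{m,\pm m}$. So $\gamma_0$ is bounded.

Conversely, let $\tau\in\trs_F$. Let $\phi$ be supported in a chart over which some $\beta\in(-1,0)$ is free. By the Hahn--Banach theorem there is $g_0\in L^2_b$, supported in $x\le1$, such that $g=\psi x^m(1+x^2\Delta)^{-m}g_0$ satisfies
\[
\int[\phi\tau,\tau^*]_y\,dy=\jb{g,\tau^*}
\]
for all test sections. Locally $\trb_y$ is a spectral subspace of $x\partial_x$ in a smooth bundle of solutions, so countably many test sections span almost every fiber. Test sections can also be multiplied by bounded functions of $y$. By \eqref{Green} and nondegeneracy, $\tau_{g(y)}=\phi(y)\tau(y)$ almost everywhere.

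Now $g\in\V^0_{m,m}\cap\V^0_{m,-m}\subset\V^0_{m,\beta}$, so $w=G_\beta g\in\V^{2m}_{m,\beta}$. Since $\tau$ has no negative exponents, $\omega(w-\phi\tau)(y)\in x^{m-0}H^{2m}$. By Lemma~\ref{Lifting}(a), $\psi Jw$ lies in $\Dom_F^0$ and has trace $\phi\tau$. Sum over a partition of unity.
\end{proof}

\begin{proposition}\label{VariableOrder}
If $m$ is free at every $y$, then $\trs_F$ is the space of sections in $H^{2m-\gen}(\Y;\trb)$ with values in $\trb_F$.
\end{proposition}

\begin{proof}
Take a $\delta$-admissible frame of $\trb$ with $\delta<1/4$, and let $g(y)$ be the matrix of $\gen$. The real parts of its eigenvalues lie in a compact subset of $(0,2m)$. Test sections have the form $\tau^*=C(y)x^{g(y)-m}c(y)$ with $c\in L^2$.

Then $\|\tau^*\|_-=\|Tc\|_{L^2}$, where $T$ is the pseudodifferential operator with values in $L^2_b(\Z^\wedge)$ whose right symbol is $t_0(y,\eta)\jb\eta^{-g(y)}$, and
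\[
t_0(y,\eta)=1_{x<1}\,(1+x^2|\eta|^2)^{-m}\,C(y)\,(x\jb\eta)^{g(y)} .
\]
By the location of the eigenvalues, $t_0$ is a symbol of class $S^0_{1,0}$. Its restriction to $1/2<x\jb\eta<1$ shows that it is uniformly injective.

Consider a block whose eigenvalues have real parts within $\delta$ of a number $a$. There $\jb\eta^{\mp g}\in S_{1,0}^{\mp a+\delta}$. So $T$ differs from $\Op(t_0)\Op(\jb\eta^{-g})$ by an operator of order $-a+\delta-1<-a-\delta$, which is of lower order relative to $H^{-g}$. By ellipticity,
\[
\|Tc\|\le C\|c\|_{H^{-g}}\le C'\big(\|Tc\|+\|c\|_{H^{-2m}}\big).
\]
Restriction to $1/2<x<1$ shows that $\|c\|_{H^{-2m}}\le C\|Tc\|$. Hence $\|\cdot\|_-$ is locally equivalent to the norm of $H^{-\gen}(\Y;\trb)$.

The same blockwise calculus identifies the dual of $H^{-g}$ with $H^{g^*}$. By dilation invariance, the adjoint of $\gen$ for the Green pairing is $2m-\gen$. So the dual of $H^{-\gen}(\Y;\trb)$ under that pairing is $H^{2m-\gen}(\Y;\trb)$, whose elements are square integrable.
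\end{proof}

We now construct $\Ko$. Choose a finite partition of unity $\{\phi\}$ on $\Y$, subordinate to charts over each of which there are free weights
\[
\beta_\ell\in\Big(\frac\ell4-\frac18,\ \frac\ell4\Big),\qquad\ell=0,\dots,4m .
\]
Note that $\beta_{\ell+3}<\beta_\ell+1$. In each chart fix $\psi_0,\dots,\psi_{2m}\in C_c^\infty(U)$ with $\psi_0=1$ on $\supp\phi$ and $\psi_{i+1}=1$ on $\supp\psi_i$.

For $\tau\in\trs_F$ and $\ell<4m$, let $\tau_\ell$ be the part of $\phi\tau$ with exponents in $(\beta_\ell,\beta_{\ell+1})$. Define
\begin{equation}\label{Recursion}
u_0=\psi_0J\tau_\ell,\qquad u_i=-\psi_iJG_{\beta_{\ell+3i}}JRu_{i-1}\quad\text{for }i\ge1\text{ with }\ell+3i<4m .
\end{equation}
Let $\Ko\tau$ be the sum of all the $u_i$ with $i\ge1$, over all $\ell$ and all $\phi$.

\begin{proposition}\label{Shadows}
The map $\Sh=I+\Ko\gamma_0$ is a topological isomorphism from $\Dom_F^0$ onto $\Dom_F^{\reg}$. If $0\le\beta\le m$ and $v\in\Dom_F^0\cap x^{\beta-0}L^2_b$, then $\Ko\gamma_0v\in x^{\beta+3/8}L^2_b$.
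\end{proposition}

\begin{proof}
\emph{Mapping properties.} Let $\tau=\gamma_0v$. With $g$ as in Lemma~\ref{Lifting}(b), we have $\tau_\ell=(G_{\beta_\ell}-G_{\beta_{\ell+1}})g$. So $\tau_\ell\in\V^{2m}_{m,\beta_\ell}+\V^{2m}_{m,\beta_{\ell+1}}$. It takes values in $\trb_F$, which is invariant under $x\partial_x$. By Lemma~\ref{Lifting}(a), $u_0\in\Dom_F^0\cap\W^{2m}_{m,\beta_\ell}$ and $\gamma_0u_0=\tau_\ell$.

Inductively, Lemma~\ref{Calculus} gives $Ru_{i-1}\in\W^0_{m,\beta_{\ell+3i}}$, and then
\[
u_i\in\W^{2m}_{m,\beta_{\ell+3i}},\qquad pu_i+Ru_{i-1}\in x^mL^2_b .
\]
For the last index $i$ we have $\beta_{\ell+3i}>m-1$, so $Ru_i\in x^mL^2_b$. The sum therefore telescopes, and $P\sum_{i\ge0}u_i\in x^mL^2_b$.

Let $v'$ be $v$ minus the sum of all the $u_0$. Its trace has only exponents greater than $m-1/8$. By \eqref{Filtration} and Corollary~\ref{LayerCorollary}, $Pv'\in x^mL^2_b$. Hence $\Sh v\in\Dom_{\max}$. For $i\ge1$, \eqref{Inclusions} gives $u_i\in H_e^{2m}\cap x^{-m}H_b^{2m}$. Thus $\Sh v\in\Dom_F^{\reg}$, and all the steps are continuous in $v$.

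Suppose $v\in x^{\beta-0}L^2_b$. By \eqref{Filtration}, $\tau_\ell=0$ unless $\beta_{\ell+1}>\beta$, and in that case $\beta_{\ell+3}>\beta+3/8$. This proves the second statement.

\emph{Injectivity.} If $\Sh v=0$, then $v=-\Ko\gamma_0v$. Applying the second statement repeatedly gives $v\in x^{m-0}L^2_b$. So $\gamma_0v=0$, and $v=0$.

\emph{Surjectivity.} Let $u\in\Dom_F^{\reg}\cap x^{\beta-0}L^2_b$ with $0\le\beta<m$. We claim that there is $v\in\Dom_F^0$ with $u-v\in x^{\beta+3/8}L^2_b$. If $\beta>m-1$, take $v=u$, by Corollary~\ref{LayerCorollary}.

Otherwise work in a small chart with free weights $\beta'\in(\beta-1/4,\beta)$ and $\beta''\in(\beta+3/8,\beta+1/2)$. We have $\varphi u\in\W^{2m}_{m,\beta'}$. Up to a term in $x^mL^2_b$, the section $p\varphi u$ equals $-\varphi Ru$. So $p\varphi u\in\W^0_{m,\beta''}$, and by Lemma~\ref{Calculus}
\[
g=p\psi J\varphi u\in\V^0_{m,\beta'}\cap\V^0_{m,\beta''}.
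\]
Put $w=(G_{\beta'}-G_{\beta''})g=\psi J\varphi u-G_{\beta''}g$. Then $pw=0$, and $\omega(w-\varphi u)\in x^{\beta''}L^2H^{2m}$. Since $\beta''>0$, it follows that $\omega w(y)\in\scrH_y$ almost everywhere. By Lemma~\ref{Lifting}(a), $\psi Jw\in\Dom_F^0$ and $\varphi u-\psi Jw\in x^{\beta''}L^2_b$. A partition of unity proves the claim.

With this $v$ we have $u-\Sh v\in\Dom_F^{\reg}\cap x^{\beta+3/8}L^2_b$. Starting from $\beta=0$, finitely many steps leave a remainder in $\Dom_F^{\reg}\cap x^{m-0}L^2_b$. By Theorem~\ref{MinTheorem} this space is $\Dom_{\min}$, where $\Sh$ is the identity. The open mapping theorem completes the proof.
\end{proof}

\section{An example}\label{sec-Example}

We prove Theorem~\ref{ExampleTheorem}. Let $\M$ be a disk, let $\Y=\N=\R/2\pi\mathbb Z$, and let $E=\C^3$.

Let $K\subset[0,1]$ be the Cantor set obtained by removing $2^{j-1}$ middle intervals of length $4^{-j}$ at step $j$. It has positive measure. Also $\|1_K(\cdot+h)-1_K\|^2_{L^2}\le C|h|^{1/2}$, so $1_K\in H^{1/5}$. The midpoints $y_n$ of the removed intervals accumulate at every point of $K$. Choose a small smooth function $V\ge0$ that vanishes on $K$ and satisfies $V\asymp(y-y_n)^2$ near each $y_n$. A rapidly convergent sum of functions supported in the removed intervals will do.

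Let $X$ be the matrix with $Xv=(v_2,v_3,0)$. On the collar let $Q$ have the density
\[
\big(|x\partial_xv-Xv|^2+V|v_1|^2+x^2|\partial_yv|^2+x^2|v|^2\big)\frac{dx}x\,dy,
\]
and continue it to the interior as an elliptic form with $A\ge1$. Then $R=x^2(\Delta+1)$ and $A_\wedge(\pmb\eta)\ge|\pmb\eta|^2$. So (i), (ii), and (N) hold.

The equation $p_yv=0$ is the system
\[
x\partial_xv=Xv+w,\qquad x\partial_xw=-X^Tw+Vv_1e_1 .
\]
Its Green pairing is $\jb{w,v^*}-\jb{v,w^*}$, evaluated at any $x$. One computes
\[
\det p(y,\sigma)=\sigma^6+V(\sigma^4+\sigma^2+1).
\]
As $V$ is small, all exponents lie in $(-1/8,1/8)$.

Where $V=0$ we have $\q_y(v)=\|x\partial_xv-Xv\|^2$, and Lemma~\ref{FiberLemma} gives $\trb_{F,y}=\{w=0\}$.

Where $V>0$ there are no real roots, and $\trb_{F,y}$ is the three-dimensional space of solutions that decay as $x\to0$. For these solutions
\[
\jb{w,v}\big|_{x=1}=\int_0^1(|w|^2+V|v_1|^2)\,\frac{dx}x .
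\]
So $\trb_{F,y}=\{w=\Pi v\}$ for a positive Hermitian matrix $\Pi$, continuous in $V>0$. It satisfies
\[
\Pi X+X^T\Pi=Ve_1e_1^T-\Pi^2 .
\]
The trace of $\Pi$ equals that of $X+\Pi$, which is the sum of the positive exponents. Hence $\tr\Pi\asymp V^{1/6}$.

Any limit $\Pi_0$ of $\Pi/\tr\Pi$ as $V\to0$ is nonnegative, has trace $1$, and satisfies $\Pi_0X+X^T\Pi_0=0$. The polynomial $t\mapsto\Pi_0^{1/2}e^{tX}v$ then has constant norm, so $\Pi_0X=0$. Therefore $\Pi/\tr\Pi\to e_3e_3^T$.

Suppose now that $\Dom_F\subset x^{-1}H^2_b$, and let $u\in\Dom_F$. Then $R\omega u\in x^1L^2_b$, so $u\in\Dom_F^0$. By Lemma~\ref{Lifting}(b), locally
\[
\gamma_0u=(G_{-1/8}-G_{1/8})g\in\V^2_{1,-1/8}+\V^2_{1,1/8}.
\]
Its Cauchy data $(v,w)$ at $x=1$ thus lie in $H^{7/8}(\Y)\subset C^{3/8}(\Y)$.

Near $y_n$ we have $w=\Pi v$ and $\tr\Pi\asymp|y-y_n|^{1/3}$. So $w(y_n)=0$, and since $3/8>1/3$, we get $w/\tr\Pi\to0$ as $y\to y_n$. Hence $v_3(y_n)=0$. By continuity, $v_3=0$ on $K$. Also $w=0$ almost everywhere on $K$.

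Consider the section
\[
\tau^*=1_K(y)\big(\tfrac16\log^3x,\ \tfrac12\log^2x,\ \log x\big)
\]
of $\trb$, for which $w^*=1_Ke_3$. We have just shown that
\begin{equation}\label{Orthogonal}
[\gamma_0u,\tau^*]_y=0\quad\text{almost everywhere, for every }u\in\Dom_F .
\end{equation}

After being cut off for large $x$, the section $\tau^*$ lies in $\V^2_{1/10,-1/10}$. Put $u^*=\psi J\tau^*$. By Lemma~\ref{Calculus}, $u^*\in x^{-1/10}H^2_e$, both $pu^*$ and $Ru^*$ lie in $x^{1/10}L^2_b$, and $\omega(u^*-\tau^*)\in x^{1/10}L^2H^2$.

For $u\in\Dom_F$, integrate by parts in $y$ in the term with $R$, and on each fiber in the term with $p$. By \eqref{Green} and \eqref{Orthogonal},
\[
\jb{Pu,u^*}-\jb{u,Pu^*}=\int[\gamma_0u,\tau^*]_y\,dy=0 .
\]
Since $\scrH\subset x^{-1/10}L^2_b$, there is $u'\in\scrH$ with $Q(u,u')=\jb{u,Pu^*}$ for all $u\in\scrH$. Then $\jb{Pu,u^*-u'}=0$ for all $u\in\Dom_F$. As $A$ maps $\Dom_F$ onto $x^{-1}L^2_b$, we conclude that $u^*=u'\in\scrH$.

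Theorem~\ref{FormTheorem} now forces $\tau^*(y)\in\trb_{F,y}$ for almost all $y$. This is false on $K$, where $w^*\ne0$. The contradiction proves Theorem~\ref{ExampleTheorem}.\qed

\end{document}
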